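\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{mresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}{\mathrm{GF}(2)}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Optimal Bound for Near-Minimum Circuits in Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Streit recently proved that a positively weighted regular matroid on $m$ elements has at most $(Km)^{2\alpha}$ circuits of weight within a factor $\alpha$ of the minimum, where $\alpha\ge1$ is any real number and $K$ is an absolute constant. We give a short proof, with $K=800$. The proof is an induction on the number of elements: a shifted weight enumerator, suitably normalized, is submultiplicative under the sums in Seymour's theorem. No decomposition tree is needed. The same argument bounds the number of words of a regular code in any Hamming ball, and removes the $o(1)$ from the known exponents for regular codes and totally unimodular lattices.
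\end{abstract}

\section{Introduction}

Let $\mathcal M$ be a matroid with positive weights $w$ and at least one circuit. Its \emph{weighted girth} $g_w$ is the least weight of a circuit, and circuits of weight at most $\alpha g_w$ are called \emph{$\alpha$-minimum}. For fixed $\alpha$ their number is polynomial in the number $m$ of elements if $\mathcal M$ is cographic, by Karger \cite{Kar93}, or graphic, by Subramanian \cite{Sub95}. For regular matroids, Gurjar and Vishnoi \cite{GV19} gave the bound $m^{O(\alpha^2)}$, and Chandrasekaran, Chekuri, and Zhu \cite{CCZ26} improved it to $m^{O(\alpha)}$. Independently, Streit \cite{Str26} obtained $(Km)^{2\alpha}$. He also showed that this exponent is best possible for half-integers $\alpha$, and for all real $\alpha\ge1$ if the Erd\H{o}s girth conjecture holds. Our purpose is to give a simple proof of his upper bound.

\begin{mresult}
Let $\mathcal M$ be a regular matroid on $m$ elements with positive weights $w$. For every real $\alpha\ge1$, at most $(800m)^{2\alpha}$ circuits of $\mathcal M$ have weight at most $\alpha g_w$.
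\end{mresult}

The proof relies on two classical results, Seymour's decomposition theorem and the spanning tree packing theorem. It uses no earlier bound on the number of cuts, cycles, or circuits. What makes it short is that the following stronger statement is better suited to induction. Here a \emph{cycle} of a matroid is a disjoint union of circuits, possibly empty.

\begin{theorem}\label{thm:sum}
Let $\mathcal M$ and $w$ be as above, and let $S$ be any set of elements. Then
\[
\sum_{Z}(800m)^{-2w(Z\symdiff S)/g_w}\le\frac12,
\]
where $Z$ ranges over the cycles of $\mathcal M$ with $w(Z\symdiff S)\ge g_w/2$.
\end{theorem}

The main result is the case $S=\varnothing$, in which every $\alpha$-minimum circuit contributes at least $(800m)^{-2\alpha}$ to the sum.

\paragraph{Implications.}
Gurjar and Vishnoi applied circuit counting to codes and lattices. In those applications Streit obtained $m^{2\alpha+o(1)}$ and $m^{2\alpha^p+o(1)}$ for fixed $\alpha$ and $p$. Theorem~\ref{thm:sum} gives uniform bounds, and for codes it allows an arbitrary center. A \emph{regular code} is the set of incidence vectors of the cycles of a regular matroid.

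\begin{corollary}\label{cor:codes}
For a regular code of length $m$ and distance $d$, and any real $\alpha\ge1$, every Hamming ball of radius $\alpha d$ contains at most $(800m)^{2\alpha}$ codewords.
\end{corollary}

\begin{corollary}\label{cor:lattices}
Let $A$ be a totally unimodular matrix with $m$ columns such that $\mathcal L=\ker(A)\cap\mathbb Z^m$ is nonzero, and let $\lambda_p$ be the least $\ell_p$-norm of a nonzero vector of $\mathcal L$. For all real $p,\alpha\ge1$, at most $(1600m)^{2\alpha^p}$ nonzero vectors of $\mathcal L$ have $\ell_p$-norm at most $\alpha\lambda_p$.
\end{corollary}

\paragraph{Overview.}
Scale the weights so that $g_w=2$. We decompose the \emph{dual} of $\mathcal M$. The cycles of $\mathcal M$ then become linear functionals, and a functional on a sum is just a pair of functionals that agree on a space of dimension at most two. Let $h$ be the sum in Theorem~\ref{thm:sum}, with a parameter $q$ in place of $1/(800m)$, maximized over weights and centers. Lemma~\ref{lem:glue} shows that
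\[
1+16q+4h
\]
is submultiplicative under 1-, 2-, and 3-sums. The reason is that the cheapest choices on one side can be simulated by weights and a center on the shared elements, while all other choices on that side cost at least $1$. Allowing the center to move is what closes this induction.

It remains to bound $h$ for graphs. A Fourier expansion moves the center back to the origin. Tree packing then handles cuts, and a count of nonbacktracking walks handles cycles.

By comparison, the proofs in \cite{CCZ26,Str26} both construct a decomposition tree whose sums can be taken in any order and whose cographic pieces have special graph representations. Both then perform $\Delta$-$Y$ exchanges on the graphs at its nodes. To reach the optimal exponent, \cite{Str26} further selects nodes for each circuit, classifies circuits by signatures, and combines four graph estimates: for cuts and for cycles, with and without prescribed edges. Here one inequality for a single sum replaces the work on the tree, and only two graph estimates remain.

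\paragraph{Related Work.}
Several ingredients have precedents. The uniqueness of a part lighter than half the girth, and the replacement of light parts by weights on a separator, come from Gurjar, Thierauf, and Vishnoi \cite{GTV21} and from \cite{GV19}. Replacing one side of a sum by a few weighted elements is older. Gr\"otschel and Truemper \cite{GT89} use it for optimization, and Goldberg and Jerrum \cite{GJ13} for the Ising partition function. The half-sums in Claim~\ref{claim:transfer} are the usual $\Delta$-$Y$ weights, as in \cite{Str26}. Streit also works with sums of terms $(Km)^{-2w(C)/g_w}$ in part of his proof.

Counting cuts by tree packing is due to Karger \cite{Kar00}. The Fourier comparison in Lemma~\ref{lem:base} is the standard high-temperature expansion. In Lemma~\ref{lem:cycles}, encoding a walk by marked edges follows \cite{Sub95}, and rescaling by a positive vector on the arcs is adapted from \cite[Appendix B]{Str26}. We use a different vector and average over starting points, which bounds cycles of all weights at once.

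\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{Oxl11}. Graphs may have loops and parallel edges. A cycle \emph{of a graph} is a simple cycle, and an \emph{even subgraph} is an edge-disjoint union of such cycles. The dual of a regular matroid is regular, and regular matroids are binary.

A \emph{configuration} is a finite family $E$ of vectors over $\ff$, in which zero and repeated vectors are allowed. We call it regular, graphic, or cographic if the matroid it represents is so. A \emph{functional on $E$} is a linear map $\varphi:\spn E\to\ff$. The map $\varphi\mapsto\{e\in E\mid\varphi(e)=1\}$ is a bijection onto the cycles of the dual matroid. If $E$ is graphic, these sets are the cuts of a connected graph. If $E$ is cographic, they are the even subgraphs of a graph. In both cases the empty set is included.

Let $\mathcal N_1,\mathcal N_2$ be binary matroids on $E_1,E_2$, and put $T=E_1\cap E_2$. Their \emph{sum} is the binary matroid on $E_1\symdiff E_2$ whose cycles are the sets $Z_1\symdiff Z_2$ that avoid $T$, where $Z_i$ is a cycle of $\mathcal N_i$. Suppose that both summands have fewer elements than the sum, and that $T$ contains no cocircuit of either. We speak of a \emph{1-sum} if $T$ is empty, a \emph{2-sum} if $T$ is one element that is a loop of neither, and a \emph{3-sum} if $T$ is a three-element circuit of both.

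\begin{theorem}[Seymour \cite{Sey80}; see {\cite[Chapter 13]{Oxl11}}]\label{thm:seymour}
Every regular matroid is graphic, is cographic, is isomorphic to the rank-five matroid $\mathcal R_{10}$, or is a 1-, 2-, or 3-sum of two regular matroids.
\end{theorem}

We use this theorem in its geometric form.

\begin{proposition}\label{prop:split}
Let $E$ be a regular configuration that is not graphic, not cographic, and does not represent $\mathcal R_{10}$. There is a partition $E=X\sqcup Y$ such that $W=\spn X\cap\spn Y$ has dimension at most two and, for $T=W\setminus\{0\}$, the configurations $X\sqcup T$ and $Y\sqcup T$ are regular and have fewer elements than $E$.
\end{proposition}
\begin{proof}
Represent the summands from Theorem~\ref{thm:seymour} by configurations $X\sqcup T$ and $Y\sqcup T$, with spans $V_1$ and $V_2$. In each, $T$ is the set of nonzero vectors of a subspace of dimension at most two. Identify the two copies of this subspace, so that $V_1\cap V_2=T\cup\{0\}$. As $T$ contains no cocircuit, $X$ spans $V_1$ and $Y$ spans $V_2$. A subset of $X\sqcup Y$ adds up to zero exactly when its two parts add up to the same vector of $V_1\cap V_2$, that is, exactly when it is a cycle of the sum. Thus $X\sqcup Y$ has the same linear relations as $E$ and can be identified with it.
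\end{proof}

\begin{theorem}[Nash-Williams \cite{NW61}, Tutte \cite{Tut61}]\label{thm:trees}
For every positive integer $k$, a $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees.
\end{theorem}

\section{Counting Near-Minimum Circuits by Induction}\label{sec:main}

Fix $0<q<1$; its value is chosen at the end of the section.

\begin{definition}
A \emph{cost} $c$ on a configuration $E$ assigns two nonnegative numbers $c_e(0),c_e(1)$ to every $e\in E$. Its \emph{weights} are $w(e)=c_e(0)+c_e(1)$. For a functional $\varphi$ on $E$, put
\[
c(\varphi)=\sum_{e\in E}c_e(\varphi(e)),\qquad w(\varphi)=\sum_{e:\,\varphi(e)=1}w(e).
\]
The cost is \emph{admissible} if $w(\varphi)\ge2$ for all $\varphi\ne0$. Define
\[
h(E)=\sup_{c\text{ admissible}}\ \sum_{\varphi:\,c(\varphi)\ge1}q^{c(\varphi)}.
\]
\end{definition}

One can view $c(\varphi)$ as the weighted $\ell_1$-distance from $\varphi$ to a center in $[0,1]^E$. The inequalities
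\begin{align}
w(\varphi+\psi)&\le w(\varphi)+w(\psi),\qquad w(\varphi+\psi)\le c(\varphi)+c(\psi),\label{eq:two}\\
c(\varphi+\psi+\chi)&\le c(\varphi)+c(\psi)+c(\chi)\label{eq:three}
\end{align}
hold element by element. For \eqref{eq:three}, note that a sum of three bits equals one of them.

\subsection{An Inequality for One Sum}

\begin{lemma}\label{lem:glue}
Let $E=X\sqcup Y$ be a configuration such that $W=\spn X\cap\spn Y$ has dimension at most two. Put $T=W\setminus\{0\}$, $h_1=h(X\sqcup T)$, and $h_2=h(Y\sqcup T)$. Then
\[
h(E)\le4q+(1+6q)(h_1+h_2)+4h_1h_2.
\]
\end{lemma}
\begin{proof}
Fix an admissible cost $c$ on $E$, and write $c_X,w_X$ and $c_Y,w_Y$ for the restrictions of $c,w$. Let $U$ be the space of linear maps $W\to\ff$, so $|U|\le4$. A functional on $E$ is a pair of functionals, one on $X$ and one on $Y$, that extend the same $u\in U$.

For $u\in U$, let $\varphi_u$ be a cheapest extension of $u$ to $X$, and put $a_u=c_X(\varphi_u)$. Let $H_X(u)$ be the sum of $q^{c_X(\varphi)}$ over the extensions $\varphi$ of $u$ to $X$ with $c_X(\varphi)\ge1$. Define $b_u$ and $H_Y(u)$ in the same way for $Y$.

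A functional on $X$ that vanishes on $W$ can be paired with the zero functional on $Y$. Hence
\begin{equation}\label{eq:kernel}
w_X(\theta)\ge2\quad\text{whenever $\theta\ne0$ and $\theta|_W=0$.}
\end{equation}
By \eqref{eq:two}, each $u$ therefore has at most one extension to $X$ of cost below $1$, and likewise for $Y$. Sorting pairs according to which of their parts cost at least $1$ gives
\begin{equation}\label{eq:split}
\sum_{\varphi:\,c(\varphi)\ge1}q^{c(\varphi)}\le\sum_{u\in U}\Bigl(q+q^{a_u}H_Y(u)+q^{b_u}H_X(u)+H_X(u)H_Y(u)\Bigr).
\end{equation}

We bound the right side by replacing $X$ with a cost on $T$. Call a cost $c'$ on $T$, with weights $w'$, \emph{safe} if every nonzero $u\in U$ has an extension $\theta$ to $X$ with $w_X(\theta)\le w'(u)$.

\begin{claim}\label{claim:safe}
If $c'$ is safe, then $\sum_{u}q^{c'(u)}H_Y(u)\le h_2$. Moreover, $H_Y(u)\le h_2$ for every $u\in U$.
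\end{claim}
\begin{proof}[Proof of Claim]
Let $\psi$ be a nonzero functional on $Y$, and let $u=\psi|_W$. Choose $\theta$ as in the definition of safety, with $\theta=0$ if $u=0$. Then $w_Y(\psi)+w'(u)\ge w_Y(\psi)+w_X(\theta)\ge2$. So $c_Y$ and $c'$ together form an admissible cost on $Y\sqcup T$, which proves the first assertion. For the second, let each $v\in T$ charge $0$ for the value $u(v)$ and $\sum_{e\in X}w(e)$ for the other value. This cost is safe and has $c'(u)=0$.
\end{proof}

\begin{claim}\label{claim:transfer}
$\sum_{u}q^{a_u}H_Y(u)\le(1+6q)h_2$.
\end{claim}
\begin{proof}[Proof of Claim]
List $U$ as $u_1,u_2,\ldots$ in nondecreasing order of $a_u$. Write $\varphi_i$, $a_i$, $H_i$ for $\varphi_{u_i}$, $a_{u_i}$, $H_Y(u_i)$, and put $p_i=q^{a_i}$. We construct two safe costs, one of which will suffice.

\emph{The first cost.} The first $\min\{3,|U|\}$ points of the list form an affine basis of $U$. Let $u\mapsto\sigma_u$ be the affine map that sends each of these $u_i$ to $\varphi_i$. Then $\sigma_u$ extends $u$ for every $u$. For each $e\in X$ the bit $\sigma_u(e)$ is an affine function of $u$, so there is $v_e\in W$ with $\sigma_u(e)=u(v_e)+\sigma_0(e)$ for all $u$. Define
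\[
c'_v(\beta)=\sum_{e\in X:\,v_e=v}c_e\bigl(\beta+\sigma_0(e)\bigr)\qquad(v\in T,\ \beta\in\ff).
\]
Then $c'(u)\le c_X(\sigma_u)$ and $w'(u)=w_X(\sigma_u+\sigma_0)$. Since $\sigma_u+\sigma_0$ extends $u$, the cost is safe, and Claim~\ref{claim:safe} gives
\[
\sum_uq^{c_X(\sigma_u)}H_Y(u)\le h_2.
\]
This proves the claim if $|U|\le2$ or $\varphi_4=\varphi_1+\varphi_2+\varphi_3$. It also does so if $p_4\le6q$, because the one missing term is then $p_4H_4\le6qh_2$.

In the remaining case, $p_4>6q$ and $\varphi_1+\varphi_2+\varphi_3+\varphi_4$ is nonzero. This functional vanishes on $W$, so $a_1+a_2+a_3+a_4\ge2$ by \eqref{eq:two} and \eqref{eq:kernel}. Thus $(p_2p_4)^2\le p_1p_2p_3p_4\le q^2$, whence $p_2<1/6$ and
\[
R:=p_2H_2+p_3H_3+p_4H_4\le h_2/2.
\]

\emph{The second cost.} Write $T=\{v_2,v_3,v_4\}$, where $v_i$ is the unique vector of $T$ on which $u_i$ and $u_1$ agree. For $\{i,j,k\}=\{2,3,4\}$, let $v_i$ charge $0$ for the value $u_1(v_i)$ and
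\[
t_i=\tfrac12(a_1+a_j+a_k-a_i)
\]
for the other value. We have $t_i\ge0$ by \eqref{eq:three}, since $\varphi_1+\varphi_j+\varphi_k$ extends $u_i$. For this cost $c'(u_1)=0$, and
\[
c'(u_i)=w'(u_1+u_i)=t_j+t_k=a_1+a_i\ge w_X(\varphi_1+\varphi_i)\qquad(i=2,3,4).
\]
So it is safe, and Claim~\ref{claim:safe} gives $H_1+p_1R\le h_2$. We conclude that
\[
p_1H_1+R=p_1(H_1+p_1R)+(1-p_1^2)R\le\Bigl(p_1+\frac{1-p_1^2}{2}\Bigr)h_2\le h_2.\qedhere
\]
\end{proof}

Both claims also hold with $X$ and $Y$ interchanged. Substituting them into \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Estimates for Cuts and Cycles}

\begin{lemma}\label{lem:cuts}
Let $G$ be a connected graph with $n\ge1$ edges and nonnegative weights $w$, in which every nonempty cut has weight at least $2$. For $z=1/(8n)$, the sum of $z^{w(D)}$ over all cuts $D$ is at most $3$.
\end{lemma}
\begin{proof}
Approximating $w$ from above, we may assume that $kw$ is integral for some positive integer $k$. Replace each edge $e$ by $kw(e)$ parallel copies. Theorem~\ref{thm:trees} yields spanning trees $T_1,\ldots,T_k$ of $G$ such that each $e$ lies in at most $kw(e)$ of them. Hence $w(D)\ge\frac1k\sum_i|D\cap T_i|$. A cut is determined by its intersection with a spanning tree, so convexity gives
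\[
\sum_Dz^{w(D)}\le\frac1k\sum_{i=1}^k\sum_Dz^{|D\cap T_i|}\le(1+z)^n<3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $G$ be a graph with $n\ge1$ edges and nonnegative weights $w$, in which every cycle has weight at least $2$. For $z=1/(8n)$, the sum of $z^{w(D)}$ over all even subgraphs $D$ is at most $3$.
\end{lemma}
\begin{proof}
Truncating the weights at $2$ preserves the hypothesis and does not decrease the sum. By continuity we may therefore assume $0<w(e)\le2$ for all $e$.

Each edge gives two opposite arcs. A \emph{walk} is a sequence of arcs in which each arc starts where its predecessor ends and is not the opposite of its predecessor. A walk that revisits a vertex contains a cycle, and so does the union of two distinct paths with the same ends. Consequently,
\begin{equation}\label{eq:unique}
\text{at most one walk, possibly empty, of total weight below $1$ has a given start and end.}
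\end{equation}
For a nonempty walk $\gamma=(e_0,\ldots,e_k)$, write $\gamma^-=e_0$ and $\gamma^+=e_k$, and let $\ell(\gamma)=w(e_0)+\cdots+w(e_{k-1})$, omitting the last arc. For each arc $e$ define
\[
x(e)=\sum_{\gamma:\,\gamma^-=e}w(\gamma^+)\,(2z)^{\ell(\gamma)}>0.
\]
This sum is finite. To see this, mark the first arc of $\gamma$. Then mark an arc whenever the total weight of the arcs after the previous mark reaches $1$, and mark the last arc in any case. By \eqref{eq:unique}, the sequence of marked arcs determines $\gamma$. So at most $(2n)^r$ walks starting with $e$ have $r$ further marks, and each of them has $\ell(\gamma)\ge r-1$. Hence $x(e)\le2\sum_{r\ge0}(2n)^r(4n)^{1-r}<\infty$.

Give each nonempty walk the mass
\[
\mu(\gamma)=w(\gamma^+)\,z^{\ell(\gamma)}\,\frac{x(\gamma^+)}{x(\gamma^-)}.
\]
We bound the total mass from above, and then assign a share of it to each cycle.

\emph{The total mass is at most $12n$.} Fix an arc $e$. In the sum below, expand $x(\gamma^+)$ and join the two walks along their common arc $\gamma^+$. The result is a walk $(e_0,\ldots,e_k)$ with a distinguished position $i$. With $s_i=w(e_0)+\cdots+w(e_{i-1})$, we obtain
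\[
\sum_{\gamma:\,\gamma^-=e}w(\gamma^+)z^{\ell(\gamma)}x(\gamma^+)
=\sum_{(e_0,\ldots,e_k):\,e_0=e}w(e_k)(2z)^{s_k}\sum_{i=0}^kw(e_i)2^{-s_i}.
\]
Since $s_{i+1}-s_i=w(e_i)\le2$, the inner sum is at most $4\int_0^\infty2^{-t}\,dt<6$. The right side is thus at most $6x(e)$. So the walks starting with any one of the $2n$ arcs have mass at most $6$.

\emph{Each cycle $C$ receives mass at least $2z^{w(C)-1}$.} Orient $C$ and let $L=w(C)\ge2$. Wind the real line around $C$, so that each arc $e$ of $C$ occupies intervals $[s,s+w(e))$ recurring with period $L$. Let $a(t)$ be the arc at $t$, and let $d(t)$ be the distance from $t$ to the left end of its interval. For $t\in[0,L)$, let $\gamma_t$ be the walk formed by the successive intervals that meet $[t+1,t+L]$. Then
\[
\gamma_t^-=a(t+1),\qquad\gamma_t^+=a(t),\qquad\ell(\gamma_t)=L-1+d(t+1)-d(t).
\]
Assign to $C$ the set $\Gamma_C$ of these walks. Either $\gamma_t$ repeats an arc, in which case it covers $C$, or the rest of $C$ is a walk of weight below $1$ from the end of $\gamma_t$ to its start. By \eqref{eq:unique}, $\gamma_t$ determines $C$. So the sets $\Gamma_C$ are disjoint.

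If $\gamma_t=\gamma$ then $a(t)=\gamma^+$, so each $\gamma$ arises from a set of $t$ of measure at most $w(\gamma^+)$. With $y(t)=x(a(t))\,z^{-d(t)}$, it follows that
\[
\sum_{\gamma\in\Gamma_C}\mu(\gamma)\ge\int_0^Lz^{\ell(\gamma_t)}\frac{x(a(t))}{x(a(t+1))}\,dt
=z^{L-1}\int_0^L\frac{y(t)}{y(t+1)}\,dt\ge Lz^{L-1}\ge 2z^{L-1}.
\]
The bound on the last integral is Jensen's inequality: $y$ has period $L$, so $\log y(t)-\log y(t+1)$ has mean zero.

Comparing the two estimates gives $\sum_Cz^{w(C)}\le6nz=3/4$. Every even subgraph is an edge-disjoint union of cycles, so
\[
\sum_Dz^{w(D)}\le\prod_C\bigl(1+z^{w(C)}\bigr)\le\exp(3/4)<3.\qedhere
\]
\end{proof}

\subsection{Completing the Induction}

\begin{lemma}\label{lem:base}
Let $E$ be a configuration with $n\ge1$ elements that is graphic, is cographic, or has rank at most $7$. If $q\le1/(8n)$, then $h(E)\le24nq$.
\end{lemma}
\begin{proof}
Let $r\le n$ be the rank. If $r\le7$, then $h(E)\le2^rq\le24nq$.

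Otherwise, let $c$ be admissible and put $z=1/(8n)$. Write $z^{c_e(\beta)}=A_e+(-1)^\beta B_e$ for $\beta\in\{0,1\}$. Expanding the product over $e$ and summing over all functionals gives
\[
\sum_\varphi z^{c(\varphi)}=2^r\sum_{J\subseteq E:\ \sum_{e\in J}e=0}\ \prod_{e\in J}B_e\prod_{e\notin J}A_e.
\]
For $s,t\in[0,1]$ we have $s+t\le1+st$ and $|s-t|\le1-st$. Hence $0\le A_e\le(1+z^{w(e)})/2$ and $|B_e|\le(1-z^{w(e)})/2$. These upper bounds are exactly the coefficients of the cost that charges $0$ for the value $0$ and $w(e)$ for the value $1$. Therefore
\[
\sum_\varphi z^{c(\varphi)}\le\sum_\varphi z^{w(\varphi)}\le3,
\]
by Lemma~\ref{lem:cuts} or Lemma~\ref{lem:cycles}. Finally, $q^{c(\varphi)}\le(q/z)z^{c(\varphi)}$ when $c(\varphi)\ge1$, and so $h(E)\le3q/z=24nq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum} and the Main Result]
Set $q=1/(800m)$, $F(E)=1+16q+4h(E)$, and $s(n)=\max\{1,n-6\}$. We show by induction on $n$ that every regular configuration $E$ with $1\le n\le m$ elements satisfies
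\begin{equation}\label{eq:induction}
F(E)\le\exp\bigl(800\,q\,s(n)\bigr).
\end{equation}
If Lemma~\ref{lem:base} applies, then $F(E)\le1+112nq$, and \eqref{eq:induction} follows from $n\le7s(n)$.

Otherwise $E$ has rank at least $8$, so $n\ge8$ and Proposition~\ref{prop:split} applies. The regular configurations $E_1=X\sqcup T$ and $E_2=Y\sqcup T$ have sizes $1\le n_1,n_2<n$ with $n_1+n_2\le n+6$. Hence
\[
s(n_1)+s(n_2)\le\max\{2,\ 1+(n-7),\ n_1+n_2-12\}\le s(n).
\]
By Lemma~\ref{lem:glue},
\[
F(E)\le1+32q+4(1+6q)(h_1+h_2)+16h_1h_2\le F(E_1)F(E_2).
\]
This completes the induction. In particular, $h(E)\le(\exp(1)-1)/4<1/2$.

Now let $E$ represent the dual of $\mathcal M$ over $\ff$, and scale $w$ so that $g_w=2$. Let $e$ charge $0$ for the value $\mathbf 1_S(e)$ and $w(e)$ for the other value. The functionals on $E$ correspond to the cycles $Z$ of $\mathcal M$, so this cost is admissible, and $Z$ has cost $w(Z\symdiff S)$. The sum in Theorem~\ref{thm:sum} is therefore at most $h(E)<1/2$. Taking $S=\varnothing$ gives the main result.
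\end{proof}

\begin{remark}
Lemma~\ref{lem:glue} holds for all binary configurations. So the proof also gives the extension in \cite{Str26} to matroids built by 1- and 2-sums from regular matroids and binary matroids on at most $b$ elements. These sums commute with duality, and a piece on at most $b$ elements has $h\le2^bq$. Only the constant $800$ changes, to one that depends on $b$.
\end{remark}

\section{Applications to Codes and Lattices}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Apply Theorem~\ref{thm:sum} with unit weights, so that $g_w=d$, and let $S$ be the support of the center of the ball. At most one codeword is at distance below $d/2$ from the center. Every other codeword in the ball contributes at least $(800m)^{-2\alpha}$ to the sum. The ball thus contains at most $1+\frac12(800m)^{2\alpha}\le(800m)^{2\alpha}$ codewords.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
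The column matroid of $A$ is regular; let $g$ be its unweighted girth. We use two standard facts about totally unimodular matrices \cite{Onn10}. Each circuit is the support of exactly two vectors of $\mathcal L$ with entries in $\{0,\pm1\}$, called signed circuits. Each nonzero $v\in\mathcal L$ is a sum of signed circuits without cancellation, so their $\ell_1$-norms add up to $\|v\|_1$.

Put $\rho=1/(1600m)$. By Theorem~\ref{thm:sum}, the sum of $\rho^{2\|x\|_1/g}$ over the signed circuits $x$ is at most $2\cdot\frac14\cdot\frac12=\frac14$. Hence
\[
\sum_{v\in\mathcal L\setminus\{0\}}\rho^{2\|v\|_1/g}\le\sum_{k\ge1}4^{-k}<1.
\]
A smallest circuit shows that $\lambda_p^p\le g$. So an integer vector with $\|v\|_p\le\alpha\lambda_p$ has $\|v\|_1\le\|v\|_p^p\le\alpha^pg$. Each nonzero such $v\in\mathcal L$ contributes at least $\rho^{2\alpha^p}$ to the sum, and the bound follows.
\end{proof}

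\end{document}
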